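\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}
\font\rurm=wncyr10 scaled \magstep1
\def\sha{{\textnormal{\rurm{Sh}}}}
\def\Sha{\sha^2}
\def\CyB{{\textnormal{\rurm{B}}}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\fq{{\mathbb F}}
\def\O{{\mathcal O}}
\def\HH{{\mathcal H}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem{Example}{Example}

\begin{document}

\title[The Shafarevich group for almost all tame sets]{On the Shafarevich group and Poitou--Tate duality for almost all tame sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $p$ a prime. We prove that the Shafarevich--Koch injection $\Sha_S\hookrightarrow\CyB_S$ is an isomorphism for $100\%$ of the sets $S$ of $s$ tame primes, for each fixed $s$ above an explicit bound. This determines the distribution of the tame Shafarevich group. When $\zeta_p\notin K$ and $s$ is fixed and large enough, we prove that for $100\%$ of these sets the Poitou--Tate sequence in degree two and the Euler characteristic formula hold in every layer of bounded degree of the maximal pro-$p$ extension unramified outside $S$. The proofs rest on a study of random matrices over the completed group algebra of an arbitrary Golod--Shafarevich group.
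\end{abstract}

\maketitle

Fix a prime $p$ and a number field $K$ of signature $(r_1,r_2)$, and put $\nu=r_1+r_2$. For a finite set $Y$ of places, let $G_Y$ be the Galois group of the maximal extension of $K$ unramified outside $Y$, and let $G_Y(p)=\Gal(K_Y(p)/K)$ be its maximal pro-$p$ quotient. Write $\Sha_Y$ and $\Sha_{Y,p}$ for the kernels of the maps from $H^2(G_Y,\fq_p)$ and $H^2(G_Y(p),\fq_p)$ to $\bigoplus_{v\in Y}H^2(K_v,\fq_p)$. Let $\CyB_Y$ be the dual of
$$V_Y(K)=\{\xi\in K^\times:\ p\mid v(\xi)\ \text{for all finite } v,\ \ \xi\in K_v^{\times p}\ \text{for } v\in Y\}/K^{\times p}.$$
By work of Shafarevich and Koch (\cite[Ch.~11]{Koch}, \cite[X, \S7]{NSW}) there are injections
\begin{equation}\label{inj}
\Sha_{Y,p}\hookrightarrow\Sha_Y\hookrightarrow\CyB_Y .
\end{equation}
The group $\CyB_Y$ is computable. If $Y$ contains the places above $p$ and $\infty$, Poitou--Tate duality shows that $\Sha_Y\simeq\CyB_Y$. In the tame case this can fail, and no algorithm is known for $\Sha_Y$ or for the number of relations of $G_Y(p)$.

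\medskip

Hajir, Maire and Ramakrishna \cite{HMR1} showed that every set $X$ coprime to $p$ can be enlarged so that the maps (\ref{inj}) become isomorphisms without changing $\CyB_X$. Iorga and Ramakrishna \cite{IR} treat more general coefficients. Labute \cite{Labute} and Schmidt \cite{Sch1,Sch2} constructed tame sets for which $G_Y(p)$ has cohomological dimension $2$ and computes the \'etale cohomology of ${\rm Spec}\,\O_K\setminus Y$. Feuerpfeil, Hamza and Lim \cite{FHL} recently showed that over $\Q$ two added primes suffice to reach dimension $2$. In all these results the new primes are \emph{chosen}, subject to Chebotarev conditions.

One would like to know what happens for a typical set. For $p$-class tower groups, the expectation that the Shafarevich--Koch bound is almost always sharp is put forward in \cite{HMR2}. It is proved there for imaginary quadratic fields and $p=2$, a family in which the number of ramified primes typically tends to infinity. We treat sets with a \emph{fixed} number of primes, as in the heuristics of Boston and Ellenberg \cite{BE}. Here every pattern of linking numbers allowed by reciprocity, however degenerate, has positive probability, so a statement of density one has to reach arbitrarily deep into the tower.

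\medskip

Call a finite prime $q$ \emph{tame} if ${\rm N}q\equiv1 \pmod p$. The \emph{density} of a family of sets of $s$ tame primes is the limit, as $x\to\infty$, of its proportion among those sets whose primes all have norm at most $x$. ``Almost all'' means density one.

\begin{Theorem}\label{A}
Let $K$ and $p$ be arbitrary, let $X$ be a finite set of places of $K$, and put $b=d_p\CyB_X$. Fix $s\geq\max(b+2,\,2\nu+13)$. Then for almost all sets $S$ of $s$ tame primes,
$$\Sha_{X\cup S,p}\simeq\Sha_{X\cup S}\simeq\CyB_{X\cup S}.$$
\end{Theorem}

\begin{Corollary}\label{C1}
Keep these hypotheses and put $(n)_p=\prod_{i=1}^n(1-p^{-i})$. For $0\le j\le b$, the sets $S$ with $d_p\Sha_{X\cup S}=j$ have density
$$p^{-j(s-b+j)}\,\frac{(b)_p\,(s)_p}{(j)_p\,(b-j)_p\,(s-b+j)_p}.$$
There is an algorithm which terminates for almost all $S$ and, whenever it terminates, returns $d_p\Sha_{X\cup S}$.
\end{Corollary}

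Our second result goes up the tower. Let $Y$ consist of finite places. For $L/K$ finite, put $U_{Y,L}={\rm Spec}\,\O_L\setminus Y$. Let $K_{Y,n}$ be the fixed field of the $n$th term of the Frattini series of $G_Y(p)$. The $K(\pi,1)$-property of \cite{Sch1} asks that the classes in $H^2_{\text{\'et}}(U_{Y,K_{Y,n}},\fq_p)$ die higher up in $K_Y(p)$, for every $n$.

\begin{Theorem}\label{B}
Suppose that $\zeta_p\notin K$, and let $X$ be a finite set of finite places. There is an $s_0=s_0(K,X,p)$ with the following property. Fix $s\ge s_0$ and $n\ge0$, and write $Y=X\cup S$. Then the upper density of the sets $S$ of $s$ tame primes for which
$$H^2_{\text{\'et}}(U_{Y,K_{Y,n}},\fq_p)\longrightarrow H^2_{\text{\'et}}(U_{Y,K_{Y,N}},\fq_p)$$
is nonzero tends to $0$ as $N\to\infty$.
\end{Theorem}

\begin{Corollary}\label{C2}
Keep these hypotheses and fix $D\geq1$. For almost all $S$, the following holds for every subgroup $H=\Gal(K_Y(p)/L)$ of index at most $D$ in $G_Y(p)$.
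\begin{enumerate}
\item[$(i)$] One has $H^2(H,\fq_p)\simeq H^2_{\text{\'et}}(U_{Y,L},\fq_p)$, and an exact sequence
$$0\to V_Y(L)^\vee\to H^2(H,\fq_p)\to\bigoplus_{w\mid Y}H^2(L_w,\fq_p)\to0 .$$
\item[$(ii)$] If $X$ is coprime to $p$, then $1-d(H)+r(H)=[L:K]\,\nu$.
\end{enumerate}
\end{Corollary}

Theorem \ref{B} and Corollary \ref{C2} appear to be new already for $K=\Q$ and $X=\emptyset$.

\begin{Remark}
``Almost all'' cannot be replaced by ``all'' in either theorem, even if one assumes that $G_Y(p)$ is infinite. The bound on $s$ in Theorem \ref{A} must grow linearly with $\nu$ (see \S\ref{ex}). The exceptional set in Corollary \ref{C2} depends on $D$, so we do \emph{not} prove that $G_Y(p)$ itself has cohomological dimension $2$ for almost all $S$. Our $s_0$ is large, and we have not proved Theorem \ref{B} when $\zeta_p\in K$.
\end{Remark}

\begin{Remark}
The Chebotarev theorem controls only the part of the relations of $G_Y(p)$ that is linear in the inertia at one prime. We show that this part suffices, whatever the rest may be. The link between relations and universal norms is classical, and is developed in \cite{HMR2}. The last step of the proof of Theorem \ref{B} adapts the cup-product criterion of Labute and Schmidt, and Schmidt's argument for enlarging the set of primes \cite{Sch1}.
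\end{Remark}

{\bf Notations}

$-$ Cohomology has coefficients in $\fq_p$ unless others are shown. We write $d_p$ for the dimension over $\fq_p$. For a pro-$p$ group $G$, put $d(G)=d_pH^1(G)$ and $r(G)=d_pH^2(G)$, and let $\Phi^nG$ be its Frattini series, with $\Phi^0G=G$.

$-$ Real places outside $Y$ stay real in $K_Y(p)$. The unit group of $K_v$ is $\mathcal U_v$; for $v$ real it is $K_v^\times$.

$-$ For $L/K$ finite, $V_Y(L)$ is defined using the places above $Y$. We let $E_Y(L)\subset L^\times/L^{\times p}$ be the group of classes with valuation divisible by $p$ at all finite places outside $Y$. For $L/K$ infinite, $E_Y(L)$ is the direct limit.

$-$ For a finitely generated pro-$p$ group $\Gamma$, put $\Lambda=\fq_p[[\Gamma]]$. We write $I$ for the maximal ideal of $\Lambda$ or of any quotient ring of it. The \emph{corank} of a matrix over such a ring is its number of columns minus the rank of its reduction modulo $I$.

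$-$ A \emph{random prime at scale $x$} is a uniformly chosen tame prime of norm at most $x$, together with a Haar-random place of $\overline K$ above it. Frobenius elements are taken at this place. A fixed number of independent random primes are distinct, and avoid a given finite set, with probability $1-o(1)$. We discard the other outcomes.

\section{Preliminaries}

\subsection{Ranks and universal norms}
Let $\delta$ (resp. $\delta_v$) be $1$ if $K$ (resp. $K_v$) contains $\zeta_p$, and $0$ otherwise. By \cite[X, \S7]{NSW},
\begin{equation}\label{rank}
d(G_Y(p))=\sum_{v\in Y,\,v\mid p}[K_v:\Q_p]+\sum_{v\in Y}\delta_v-\delta-\nu+1+d_p\CyB_Y,\qquad r(G_Y(p))\le d(G_Y(p))+\nu .
\end{equation}
Call $\xi\in V_Y(K)$ a \emph{universal norm} if it is a norm from $V_Y(L)$ for every finite $L/K$ in $K_Y(p)$.

\begin{lemm}\label{norm}
If $V_Y(K)$ contains no nontrivial universal norm, then both maps in (\ref{inj}) are isomorphisms.
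\end{lemm}

\begin{proof}
Let $\mathcal T$ be the Galois group over $K_Y(p)$ of the maximal pro-$p$ extension of $K$. Class field theory gives exact sequences
$$H^1(L)\to\bigoplus_{w\nmid Y}\Hom(\mathcal U_w,\fq_p)\to V_Y(L)^\vee\to0,$$
in which restriction on $V_Y^\vee$ is dual to the norm. The injection $\Sha_{Y,p}\hookrightarrow\CyB_Y$ is obtained by identifying $\Sha_{Y,p}$ with $H^1(\mathcal T)^{G_Y(p)}/H^1(K)$ through transgression, and then restricting characters to the inertia groups outside $Y$ \cite[Ch.~11]{Koch}.

As $V_Y(K)$ is finite, there is a finite Galois $L/K$ in $K_Y(p)$ for which $V_Y(K)^\vee\to V_Y(L)^\vee$ is zero. So any element of $\bigoplus_{v\notin Y}\Hom(\mathcal U_v,\fq_p)$ becomes over $L$ the ramification outside $Y$ of some $\theta\in H^1(L)$. The conjugates of $\theta$ differ from $\theta$ by characters unramified outside $Y$, so $\theta|_{\mathcal T}$ is invariant. Hence $\Sha_{Y,p}\to\CyB_Y$ is onto.
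\end{proof}

Now suppose that $\zeta_p\notin L$ and that $Y$ consists of finite places. The sequence for cohomology with compact support and Artin--Verdier duality \cite[II, 2.3 and 3.1]{Milne} give $H^i(U_{Y,L})=0$ for $i\ge3$, and an exact sequence
\begin{equation}\label{AV}
H^1(U_{Y,L})\to\bigoplus_{w\mid Y}H^1(L_w)\to E_Y(L)^\vee\to H^2(U_{Y,L})\to\bigoplus_{w\mid Y}H^2(L_w)\to0 .
\end{equation}
Restriction is dual to the norm on $E_Y$, and the kernel of the map to $\bigoplus H^2(L_w)$ is $V_Y(L)^\vee$. For $T\subset Y$, excision gives an exact sequence
\begin{equation}\label{exc}
H^2(U_{T,L})\to H^2(U_{Y,L})\to\bigoplus_{w\mid Y\setminus T}H^2(L_w).
\end{equation}
The group $H^2(L_w)$ dies in any extension of $L_w$ of degree divisible by $p$.

\subsection{Random matrices over group algebras}
Let $\rho>1$. We say that a quotient ring $R$ of $\Lambda$ has \emph{growth $\ge\rho$} if $d_p\,I^n/I^{n+1}\ge\rho^n$ for all $n$. These dimensions are submultiplicative. So the Golod--Shafarevich inequality \cite[Ch.~7]{Koch} gives
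\begin{equation}\label{GS}
\rho^2-d(\Gamma)\rho+r(\Gamma)<0\quad\Longrightarrow\quad\Lambda\text{ has growth }\ge\rho .
\end{equation}

\begin{lemm}\label{mod}
Suppose that $R$ has growth $\ge\rho$. Let $a$ be an $l\times m$ matrix over $R$ of corank at least $2$, with $l<2\rho$. Then $M=R^m/R^la$ satisfies $\limsup_k\,(d_p\,I^kM/I^{k+1}M)^{1/k}\ge\rho$.
\end{lemm}

\begin{proof}
Passing to a quotient of $M$, we may assume that $m=2$ and that $a$ has entries in $I$. Put $h_k=d_pR/I^k$. Then $d_pM/I^{k+1}M\ge2h_{k+1}-lh_k$. If the lemma fails, the left side is $O(\theta^k)$ for some $\theta$ with $\max(1,l/2)<\theta<\rho$. By induction $h_k=O(\theta^k)$, contradicting $h_{k+1}\ge\rho^k$.
\end{proof}

The ring $\Lambda$ may have zero divisors, and we know nothing about it apart from its growth. The next result lets us replace it by a ring over which random rows are independent.

\begin{prop}\label{random}
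Suppose that $\Lambda$ has growth $\ge\rho$. Then it has a nonzero quotient ring $R$ with the following properties.
\begin{enumerate}
\item[$(i)$] Let $A$ be a matrix over $\Lambda$. If $uA=0$ has no nonzero solution over $R$, it has none over $\Lambda$.
\item[$(ii)$] Let $l<2\rho$ and $J\subset\{1,\dots,l\}$. Let $a$ be an $l\times m$ matrix over $R$ whose rows indexed by $J$ are independent and Haar-distributed, the others being fixed. Almost surely, if $a$ has corank at least $2$, then every $u\in R^l$ with $ua=0$ has $u_j=0$ for all $j\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
By Zorn's lemma there is a closed two-sided ideal which is maximal among those whose quotient has growth $\ge\rho$; indeed, a chain of ideals stabilizes modulo each $I^n$. Let $R$ be the quotient.

\smallskip
$(i)$ Consider the compact right $\Lambda$-modules $W$ for which $u\mapsto uA$ is injective on $W^l$, where $l$ is the number of rows of $A$. This class contains $R$, and it is closed under submodules, extensions and inverse limits. With the diagonal action, $R\otimes\fq_p[\Gamma/\Phi^n\Gamma]$ is an iterated extension of copies of $R$. So the class contains $R\widehat\otimes\Lambda$. The automorphism $y\otimes\gamma\mapsto y\gamma^{-1}\otimes\gamma$ turns the diagonal action into the action on the second factor. Hence $R\widehat\otimes\Lambda$ contains a copy of $\Lambda$.

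\smallskip
$(ii)$ Let $M$ be a finitely generated $R$-module satisfying the conclusion of Lemma \ref{mod}. We claim that
\begin{equation}\label{noncpt}
\text{for each $y\ne0$ in $R$ there is an $N$ such that $yI^kM\not\subset I^{k+N}M$ for infinitely many $k$.}
\end{equation}
Let $\mathfrak b$ be the set of $y\in R$ such that, for every $N$, one has $yI^kM\subset I^{k+N}M$ for all large $k$. This is a closed two-sided ideal. Fix $n\geq1$. The image of $\mathfrak b$ in $R/I^{n+1}$ is finite, so $\mathfrak bI^kM\subset I^{k+n+1}M$ for all large $k$. For such $k$, multiplication induces a surjection
$${\rm gr}_n(R/\mathfrak b)\otimes{\rm gr}_kM\twoheadrightarrow{\rm gr}_{k+n}M ,$$
where ${\rm gr}$ refers to the $I$-adic filtration. Hence $d_p\,{\rm gr}_n(R/\mathfrak b)\ge\rho^n$. By maximality $\mathfrak b=0$, which proves (\ref{noncpt}).

Fix $N\geq1$, $j\in J$ and $\bar u\in(R/I^N)^l$. Put $W_k=R^la+I^kR^m$, and consider the events
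$$\mathcal A_k:\ \bar u_jI^kR^m\not\subset I^NW_k,\qquad\qquad\mathcal B_k:\ \bar ua\notin I^NW_k .$$
They do not depend on the lift of $\bar u$. The first is determined by $a$ modulo $I^k$, and the second by $a$ modulo $I^{k+N}$. Condition on $a$ modulo $I^k$ and on the rows other than the $j$th. Then $W_k$ is known, and the $j$th row is uniform in a coset of $I^kR^m$. On $\mathcal A_k$, multiplication by $\bar u_j$ is a nonzero linear map $I^kR^m\to W_k/I^NW_k$, so $\mathcal B_k$ has conditional probability at least $1/2$.

Apply the conditional Borel--Cantelli lemma in each residue class of $k$ modulo $N$. Almost surely, if infinitely many $\mathcal A_k$ occur, then some $\mathcal B_k$ occurs. This holds simultaneously for the countably many triples $(N,j,\bar u)$.

Suppose now that $a$ has corank at least $2$, that $ua=0$ and that $u_j\neq0$. Apply (\ref{noncpt}) to $M=R^m/R^la$ and $y=u_j$, and let $\bar u$ be the class of $u$ modulo the resulting $I^N$. The image of $I^NW_k$ in $M$ is $I^{k+N}M$, so infinitely many $\mathcal A_k$ occur. But no $\mathcal B_k$ does. This has probability zero.
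\end{proof}

\subsection{Governing fields that move with the primes}
We use the following theorem of Lemke Oliver and Smith \cite[Definition 1.8 and Theorem 1.9]{LS}. Fix $K$, $D$ and $0<\varepsilon<1$. There is a $c>0$ such that all but $O(\Delta^{2\varepsilon})$ of the nontrivial Galois extensions $M/K$, of degree at most $D$ and absolute discriminant $\Delta_M\le\Delta$, satisfy
$$\Big|\sum_{{\rm N}q\le x}\psi({\rm Frob}_q)\Big|<\frac{x}{\log x}\,e^{-c\sqrt{\log x}}\qquad\text{for all }x\ge(\log\Delta_M)^{2+D/2\varepsilon}$$
and every faithful irreducible character $\psi$ of $\Gal(M/K)$. The sum is over unramified primes.

Fix a finite set $Z$ of places. For a tuple $\mathbf q$ of primes, let $\Omega_n(\mathbf q)$ be the $n$th Frattini layer of the maximal pro-$p$ extension of $K(\zeta_p)$ unramified outside $Z$, $\mathbf q$, $p$ and $\infty$. It is Galois over $K$.

\begin{lemm}\label{cheb}
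Fix $n$, and let $\mathbf q$ be a tuple of fixed length of independent random primes at scale $x$. With probability $1-o(1)$, the tuple $\mathbf q$ is such that the Frobenius of one more random prime is within $o(1)$ of being uniform on $\Gal(\Omega_n(\mathbf q)/K(\zeta_p))$.
\end{lemm}

\begin{proof}
The fields $\Omega_n(\mathbf q)$ have bounded degree, hence discriminant at most $x^{c'}$ for some constant $c'$. Take $\varepsilon<1/4c'$. The exceptional fields $M$ above are then ramified, in total, at $O(x^{1/2}\log x)$ primes. With probability $1-o(1)$, none of these primes occurs in $\mathbf q$.

A nontrivial irreducible character of $\Gal(\Omega_n(\mathbf q)/K)$ is a faithful character of some $\Gal(M/K)$. If $M$ is ramified at a prime of $\mathbf q$, it is not exceptional. Otherwise $M$ lies in a fixed finite list, and the usual Chebotarev theorem applies. So Frobenius is equidistributed in $\Gal(\Omega_n(\mathbf q)/K)$. The tame primes are those that split completely in $K(\zeta_p)$, up to finitely many.
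\end{proof}

Each field in which we use equidistribution below lies in some $\Omega_n$ attached to the other primes, with $n$ independent of $x$.

\section{Proof of the results}

\subsection{Proof of Theorem \ref{A} and Corollary \ref{C1}}
At most $b$ primes of $S$ are needed to cut out $V_{X\cup S}(K)$ inside $V_X(K)$. Since $s\ge b+2$, we can write $S=S'\cup\{q,q'\}$ with
\begin{equation}\label{same}
V_{X\cup S}(K)=V_Y(K),\qquad\text{where in this subsection } Y=X\cup S' .
\end{equation}
Let $S$ be a tuple of $s$ random primes, with last two entries $q,q'$. Fix a nontrivial $\xi\in V_X(K)$ and an integer $n$. Let $\mathcal E$ be the event that (\ref{same}) holds and $\xi$ is a universal norm for $X\cup S$. By symmetry and Lemma \ref{norm}, it is enough to prove that $\mathcal E$ has probability at most $p^{-n}+o(1)$.

\smallskip
a) \emph{A tower depending only on $S'$.} Put $d=d(G_Y(p))+2$. By (\ref{rank}), $d\ge s-\nu\ge\nu+13$. If $\xi$ is not a $p$th power in $K_Y(p)$, put $\Gamma=G_Y(p)$. Otherwise $K(\sqrt[p]\xi)/K$ is cyclic, and we let $\Gamma$ be the quotient of $G_Y(p)$ by the normal closure of one element that moves $\sqrt[p]\xi$. In both cases $\xi$ is not a $p$th power in the field cut out by $\Gamma$, and
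$$d(\Gamma)\ge d-3,\qquad r(\Gamma)\le d-2+\nu .$$
For $\rho=d-6$ the left side of (\ref{GS}) is at most $16+\nu-2d<0$. So $\Lambda$ has growth $\ge\rho$, and $d+\nu<2\rho$.

Let $L$ be the fixed field of $\Phi^n\Gamma$. Put $\Delta=\Gal(L/K)$ and $V=V_Y(L)$, and consider
$$\varphi:V\longrightarrow W=\bigoplus_{w\mid qq'}\mathcal U_w/\mathcal U_w^p .$$
Its kernel is $V_{X\cup S}(L)$.

\smallskip
b) \emph{If (\ref{same}) holds, then $d_p\,{\rm coker}\,\varphi\ge n$.} By (\ref{rank}), $G=G_{X\cup S}(p)$ has a minimal presentation with $d$ generators and at most $d+\nu$ relations. Since $d(G_Y(p))=d-2$, we may take two of the generators to be generators $\tau,\tau'$ of inertia at $q,q'$. Let $\partial$ be the crossed homomorphism from the free group to $\Lambda^2$ that sends $\tau,\tau'$ to the standard basis and the other generators to $0$. It maps the relations into $I\Lambda^2$. By Lemma \ref{mod}, the quotient $M$ of $\Lambda^2$ by the submodule they generate is infinite.

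Let $M_n$ be the module of coinvariants of $M$ under $\Phi^n\Gamma$. It surjects onto $M/I^nM$, so $d_pM_n\ge n$. Now $\partial$ induces a homomorphism $\Gal(K_{X\cup S}(p)/L)\to M_n$, and the images of the conjugates of $\tau$ and $\tau'$ span $M_n$. By class field theory, ${\rm coker}\,\varphi$ is the subgroup generated by the inertia above $q,q'$ in the maximal elementary abelian quotient of $\Gal(K_{X\cup S}(p)/L)$. This proves b).

\smallskip
c) \emph{The probability of $\mathcal E$.} We may assume that $\xi$ is the norm of some $e\in V$, which we choose in terms of $S'$ alone. As $\xi\notin L^{\times p}$, the norm element of $\fq_p[\Delta]$ does not kill $e$. Hence $\fq_p[\Delta]e$ is free. Free modules over $\fq_p[\Delta]$ are injective, so $V=\fq_p[\Delta]e\oplus V_0$ for some submodule $V_0$.

On $\mathcal E$, some element $\alpha e+e_0$ of $\ker\varphi$, with $e_0\in V_0$, also has norm $\xi$. Comparing norms shows that $\alpha$ has augmentation $1$, so it is a unit. Therefore $\varphi(e)\in\varphi(V_0)$. By b), the subspace $\varphi(V_0)=\varphi(V)$ then has codimension at least $n$ in $W$.

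Let $\sigma$ be the Frobenius of $q$ in $\Gal(L(\zeta_p,\sqrt[p]V)/K(\zeta_p))$, and let $g\in\Delta$ be its image, of order $f$. The $q$-part of $W$ is the group of functions $\langle g\rangle\backslash\Delta\to\mu_p$. The $q$-part of $\varphi(y)$ is $\gamma\mapsto\sigma^f(\gamma y)$, where $\sigma^f$ is viewed in $\Hom(V,\mu_p)$ by Kummer theory. Multiply $\sigma$ by some $\beta\in\Hom(V/V_0,\mu_p)$. This changes neither $g$ nor $\varphi|_{V_0}$, and it multiplies the $q$-part of $\varphi(e)$ by
$$\gamma\mapsto\prod_{i=0}^{f-1}\beta(g^i\gamma e).$$
Since $\fq_p[\Delta]e$ is free, these functions run uniformly through the $q$-part of $W$. The same applies to $q'$.

By Lemma \ref{cheb}, given the Frobenius elements in $\Delta$ and given $\varphi|_{V_0}$, the element $\varphi(e)$ is asymptotically uniform in $W$. So $\mathcal E$ has probability at most $p^{-n}+o(1)$. This proves Theorem \ref{A}.

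\smallskip
The group $V_{X\cup S}(K)$ is the common kernel of the $s$ Frobenius elements in $\Hom(V_X(K),\mu_p)$, which are asymptotically independent and uniform. The formula of Corollary \ref{C1} is the proportion of $b\times s$ matrices over $\fq_p$ that have rank $b-j$. For the algorithm, compute the Frattini layers $L$ of $K_{X\cup S}(p)$ one after another by class field theory. Stop when the norm $V_{X\cup S}(L)\to V_{X\cup S}(K)$ is trivial, and return $d_p\CyB_{X\cup S}$. The answer is correct by Lemma \ref{norm}, and we have shown that the procedure stops for almost all $S$. \qed

\subsection{Six primes and an auxiliary tower}\label{setup}
From now on $\zeta_p\notin K$, so $p$ is odd. Fix a finite set $X_0\supset X$ of finite primes generating the class group of $K$. For a large integer $h$ put
$$\kappa=\nu-1+|X_0|+h,\qquad\rho=2h/3,\qquad s_0=h+p^{\kappa+10}.$$
Let $S_0$ consist of the first $h$ primes of $S$, and put $P=X_0\cup S_0$. Then $d_pE_P(K)=\kappa$.

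Fix $\zeta_p\in\overline K$, and a uniformizer at each tame prime $q$. We have two functionals $v_q,\ell_q$ on $K_q^\times/K_q^{\times p}$. The first is the valuation. The second is the $p$th power residue symbol of the unit part, read in $\fq_p$ by means of $\zeta_p$ and the chosen place above $q$. If $q$ splits completely in an extension of $K$, the chosen place makes $v_q$ and $\ell_q$ functionals on the multiplicative group of that extension.

\begin{lemm}\label{pairs}
If $s\ge s_0$, then $S\setminus S_0$ contains three disjoint pairs of primes, with union $C$, with the following property. For each pair there is a character in $H^1(K)$ which is ramified exactly at that pair, and is locally trivial at $P$ and at the other four primes of $C$.
\end{lemm}

\begin{proof}
Let $P'\supset P$ be finite, and let $\mathcal S$ be a set of more than $p\,|E_{P'}(K)|$ tame primes outside $P'$. Then $\mathcal S$ contains primes $q_0,\dots,q_p$ whose functionals $\ell_{q_i}$ agree on $E_{P'}(K)$. By class field theory, for $1\le i\le p$ there is a character $\theta_i$, locally trivial at $P'$ and unramified outside $\{q_0,q_i\}$, which equals $\ell_{q_i}$ on $\mathcal U_{q_i}$ and $-\ell_{q_0}$ on $\mathcal U_{q_0}$. Put $\theta_0=0$.

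At each other prime of $\mathcal S$, two of these $p+1$ characters take the same value on Frobenius. So some $\theta_i-\theta_j$ with $i\neq j$, which is ramified exactly at $q_i$ and $q_j$, is locally trivial at a proportion at least $p^{-2}$ of the other primes. Keep only those primes, add $q_i,q_j$ to $P'$, and repeat. The successive values of $d_pE_{P'}(K)$ are $\kappa,\kappa+2,\kappa+4$, so $p^{\kappa+10}$ primes are enough for three steps.
\end{proof}

Let $\chi$ be the sum of these three characters. It is locally trivial at $P$. At $j\in C$ it is a nonzero multiple of $\ell_j+t_jv_j$, for some $t_j\in\fq_p$.

\medskip
The constructions that follow make sense for any six primes $C\subset S\setminus S_0$, and we take $C$ to be the entries $h+1,\dots,h+6$ of $S$. We also draw a tuple $\Sigma$ of $\kappa$ further random primes. Call $\Sigma$ \emph{admissible} if its primes split completely in $K_{S_0,1}$ and the $\ell_\sigma$, $\sigma\in\Sigma$, form a basis of $E_P(K)^\vee$.

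If $M/K$ is a pro-$p$ extension then $\zeta_p\notin M$. So for every $L\subset M$,
\begin{equation}\label{desc}
L^\times/L^{\times p}=(M^\times/M^{\times p})^{\Gal(M/L)} .
\end{equation}
In particular $E_P(K)$ injects into $K_{S_0,1}(\zeta_p)^\times$ modulo $p$th powers. By Lemma \ref{cheb}, for almost all $S$ the probability that $\Sigma$ is admissible is bounded below by a positive constant. \emph{We condition on admissibility}, which involves only $S_0$ and $\Sigma$.

Let $K'$ be the largest subextension of $K_{S_0}(p)$ in which $\Sigma\cup C$ splits completely, and put $\Gamma=\Gal(K'/K)$. The Frobenius elements of $\Sigma$ lie in the Frattini subgroup of $G_{S_0}(p)$. So (\ref{rank}) gives $d(\Gamma)\ge h-\nu-6$ and $r(\Gamma)\le2h+O(1)$. By (\ref{GS}) we can fix $h$, depending only on $K$, $X$ and $p$, so that always
\begin{equation}\label{size}
\Lambda\text{ has growth }\ge\rho,\qquad\kappa+6<2\rho .
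\end{equation}

The dual of $K'^\times/K'^{\times p}$ is a compact right $\Lambda$-module, with $(f\gamma)(y)=f(\gamma y)$. We write $\ell_\Sigma$, $v_C$, and so on, for row vectors of functionals. The entries of $(\ell_\Sigma,v_C)$ form a basis of $E_{P\cup C}(K)^\vee$. By (\ref{desc}) and Nakayama's lemma, they generate $E_{P\cup C}(K')^\vee$, and those of $\ell_\Sigma$ generate $E_P(K')^\vee$. We now express $\ell_C$ in terms of these generators in two ways.

\smallskip
\emph{First expression.} Choose a $\kappa\times6$ matrix $a$ over $\Lambda$, Haar-randomly among those with $\ell_C=\ell_\Sigma a$ on $E_P(K')$. The annihilator of $E_P(K')$ in $E_{P\cup C}(K')^\vee$ is generated by $v_C$. So there is a matrix $a'$ such that
\begin{equation}\label{first}
\ell_C=\ell_\Sigma a+v_Ca'\qquad\text{on }E_{P\cup C}(K').
\end{equation}

\emph{Second expression.} Fix $i\in C$ and put $C_i=C\setminus\{i\}$. Let $K^{(i)}\supset K'$ be defined like $K'$, with $C_i$ in place of $C$. As above, there is a matrix $A^{(i)}$ over $\fq_p[[\Gal(K^{(i)}/K)]]$ such that
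$$(f_j)_{j\in C_i}=\ell_{C_i}-(\ell_\Sigma,v_{C_i})A^{(i)}$$
vanishes on $E_{P\cup C_i}(K^{(i)})$.

For $L/K$ finite Galois in $K^{(i)}$, the functional $f_j$ is a sum of local characters at places above $\Sigma\cup C_i$, so it is a character of the id\`eles of $L$. Consider the id\`eles whose valuations outside $P\cup C_i$ are divisible by $p$. Since $f_j$ kills $E_{P\cup C_i}(L)$, it agrees on these id\`eles with an $\fq_p$-valued id\`ele class character $\omega_{j,L}$. There are finitely many choices for each $L$, so we may take the $\omega_{j,L}$ compatible with the inclusions of id\`ele groups. Among the places above $C$, the character $\omega_{j,L}$ is ramified exactly at the chosen place above $j$. None of these choices involves the prime $i$.

Let $L\subset K'$ and $y\in E_{P\cup C}(L)$. From $\omega_{j,L}(y)=0$ we get $f_j(y)=-\sum_{w\mid i}w(y)\,\omega_{j,L}({\rm Frob}_w)$. Therefore
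\begin{equation}\label{second}
\ell_{C_i}=(\ell_\Sigma,v_{C_i})A^{(i)}+v_i\lambda^{(i)}\qquad\text{on }E_{P\cup C}(K').
\end{equation}
Here $A^{(i)}$ has been projected to $\Lambda$. The $j$th entry of the row $\lambda^{(i)}\in\Lambda^5$ has image $-\sum_\gamma\omega_{j,L}({\rm Frob}_{\gamma^{-1}w_i})\gamma$ in $\fq_p[\Gal(L/K)]$, where $w_i$ is the chosen place above $i$. The non-random choices above are choices of points in inverse limits of finite sets, and can be made measurably.

\subsection{A key Proposition}
Fix a free pro-$p$ group $F$ of rank $h+d_p\CyB_\emptyset$, and for each $S_0$ a surjection $F\to G_{S_0}(p)$. Let $g_q\in\Gamma$ be the Frobenius of $q\in S\setminus(S_0\cup C)$. We obtain a random point
$$z=\big(\Gamma,\ a,\ a',\ (A^{(i)},\lambda^{(i)})_{i\in C},\ (g_q)_q\big)$$
of the space $\mathcal Z$ of all tuples of this shape. Here $\Gamma$ is a quotient of $F$, the matrices have entries in $\fq_p[[\Gamma]]$, and primes are replaced by their indices. Reducing modulo $\Phi^n\Gamma$ exhibits $\mathcal Z$ as an inverse limit of finite sets, so it is compact.

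For $z\in\mathcal Z$ and $t\in\fq_p^C$, consider the following system in $(u,w)\in\Lambda^\Sigma\times\Lambda^C$:
\begin{align}
ua+wa'+(t_jw_j)_{j\in C}&=0,\label{S1}\\
(u,w_{C_i})A^{(i)}+w_i\lambda^{(i)}+(t_jw_j)_{j\in C_i}&=0\qquad(i\in C).\label{S2}
\end{align}
Let $M^{(i)}(t)$ be the $(\kappa+6)\times5$ matrix of (\ref{S2}). Call $z$ \emph{good} if it satisfies two conditions:
\begin{enumerate}
\item[$-$] every $g_q$ is nontrivial;
\item[$-$] for every $t$ such that $a$ and all the $M^{(i)}(t)$ have corank at least $2$, the system (\ref{S1}), (\ref{S2}) has only the zero solution.
\end{enumerate}

\begin{prop}\label{key}
Let $\mu$ be any weak limit of the distribution of $z$ along a sequence of scales tending to infinity. Then $\mu$-almost every $z$ is good.
\end{prop}

\begin{proof}
We first show that, under $\mu$:
\begin{enumerate}
\item[(a)] given $\Gamma$, the matrix $a$ is Haar-distributed;
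\item[(b)] given $\Gamma$ and $A^{(i)}$, the row $\lambda^{(i)}$ is Haar-distributed;
\item[(c)] given $\Gamma$, each $g_q$ is Haar-distributed.
\end{enumerate}
It suffices to prove each statement modulo $\Phi^n\Gamma$, for every $n$. Put $M=K_{S_0,n}$, and let $L\subset M$ be the fixed field of $\Phi^n\Gamma$ in $K'$. Given $S_0$ and $\Sigma$, the field $L$ is determined by the Frobenius elements of $C$ in $\Gal(M/K)$.

For (a), condition on $S_0$, $\Sigma$ and these Frobenius elements. By (\ref{desc}), the Galois group of $M(\zeta_p,\sqrt[p]{E_P(L)})/M(\zeta_p)$ is $\Hom(E_P(L),\mu_p)$. So by Lemma \ref{cheb} the six restrictions $\ell_j|_{E_P(L)}$ are asymptotically independent and uniform. Again by (\ref{desc}), $E_P(L)^\vee$ is the module of $\Phi^n\Gamma$-coinvariants of $E_P(K')^\vee$. The columns of $a$ modulo $\Phi^n\Gamma$ are therefore uniform lifts of these six elements under the surjection $\fq_p[\Gal(L/K)]^\Sigma\to E_P(L)^\vee$. This gives (a).

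For (b), condition on all the primes other than $i$, and on the Frobenius of $i$ in $\Gal(M/K)$. This fixes $L$, the $\omega_{j,L}$, and $A^{(i)}$ modulo $\Phi^n\Gamma$. Every nontrivial linear combination of the conjugates of the $\omega_{j,L}$ is ramified above $C_i$, whereas $M(\zeta_p)$ is not. By Lemma \ref{cheb}, the values of these conjugates on ${\rm Frob}_{w_i}$ are asymptotically independent and uniform. They are, up to sign, the coefficients of $\lambda^{(i)}$. This gives (b). Statement (c) is immediate from Lemma \ref{cheb}.

\smallskip
Now disintegrate $\mu$ over $\Gamma$. The growth condition (\ref{size}) is closed, so it holds almost surely. In particular $\Gamma$ is infinite, and $g_q\neq1$ almost surely by (c).

Given $\Gamma$, choose $R$ as in Proposition \ref{random}. Fix one of the finitely many $t$, and suppose that the corank conditions hold. By (b), we may apply Proposition \ref{random}$(ii)$ to $M^{(i)}(t)$, with the single random row $\lambda^{(i)}$. Thus, almost surely, every solution of (\ref{S2}) over $R$ has $w_i=0$. This holds for all six indices $i$. Equation (\ref{S1}) then reads $ua=0$. By (a) and Proposition \ref{random}$(ii)$, almost surely this forces $u=0$. So the system has no nonzero solution over $R$. By Proposition \ref{random}$(i)$ it has none over $\Lambda$.
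\end{proof}

\subsection{Proof of Theorem \ref{B}}
Suppose that the theorem fails for some $n$. Then there are $\varepsilon>0$ and scales $x_m\to\infty$ such that, at scale $x_m$, with probability at least $\varepsilon$,
\begin{equation}\label{bad}
H^2(U_{Y,K_{Y,n}})\to H^2(U_{Y,K_{Y,m}})\quad\text{is nonzero}.
\end{equation}
This condition is symmetric in the primes of $S$. Consider the event that (\ref{bad}) holds and that the entries $h+1,\dots,h+6$ of $S$ form a set $C$ as in Lemma \ref{pairs}. By that lemma and \S\ref{setup}, its probability, conditional on admissibility, is at least some fixed $\varepsilon'>0$.

Pass to a subsequence along which the distribution of $z$ converges to some $\mu$. For each $k$, the closure of the set of points $z$ arising from this event at the scales $x_m$, $m\ge k$, has $\mu$-measure at least $\varepsilon'$. So has the intersection of these closed sets, and by Proposition \ref{key} it contains a good point. Hence, for infinitely many $m$, we have an outcome $(S_m,\Sigma_m)$ in the event, and the corresponding points $z_m$ converge to a good point $z$. We may assume that the vector $t$ attached to $\chi_m$ does not depend on $m$. Put $T_m=X\cup S_{0,m}\cup C_m$. We omit the index $m$ when possible.

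\smallskip
a) \emph{Vanishing of norms.} For $L/K$ finite Galois in $K'_m$, let $E^\chi(L)$ be the subgroup of $E_T(L)$ killed by the local characters $\chi_w$ for all $w\mid C$. Let $L_{m,k}$ be the $k$th Frattini layer of $K'_m$. We claim that for each $k$ there is a $k'\geq k$ such that, for all large $m$, the norm
$$E^\chi(L_{m,k'})\to E^\chi(L_{m,k})$$
is trivial.

Each character of Lemma \ref{pairs} gives a linear relation on $E_{P\cup C}(K)$ between the two functionals $\ell_j+t_jv_j$ of its pair. Modulo $I$, the columns of $M^{(i)}(t)$ express the $\ell_j+t_jv_j$, $j\neq i$, in the basis $(\ell_\Sigma,v_C)$. Two of the pairs avoid $i$, so $M^{(i)}(t)$ has corank at least $2$. Restricting the relations to $E_P(K)$ shows the same for $a$. These properties pass to the limit $z$. Since $z$ is good, its system has only the zero solution.

For a functional $f$ and $y\in L^\times/L^{\times p}$, put $\hat f(y)=\sum_{\gamma\in\Gal(L/K)}f(\gamma^{-1}y)\gamma$. This is right $\Lambda$-linear in $f$ and Galois equivariant in $y$, and it turns norms into the projections between group rings. The map
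$$y\mapsto(u,w)=(\hat\ell_\Sigma(y),\hat v_C(y))$$
is injective on $E_{P\cup C}(L)$, because it is injective on the invariants $E_{P\cup C}(K)$. By (\ref{first}) and (\ref{second}), it embeds $E^\chi(L_{m,k})$ in the set of solutions of the system of $z_m$ over $\fq_p[\Gal(L_{m,k}/K)]$. For large $m$ this is the set of solutions of the system of $z$ modulo $\Phi^k\Gamma$. These finite sets have inverse limit $0$, which proves the claim.

\smallskip
b) \emph{Passage to the limit.} Fix a nonprincipal ultrafilter on the indices $m$. The groups $G_{Y_m}(p)$ have a bounded number of generators, so the ultraproduct of their $k$th Frattini quotients is finite. Let $\mathcal G$ be the inverse limit over $k$ of these ultraproducts. Define $\mathcal G_T$ from the $G_{T_m}(p)$ in the same way. We have surjections $\mathcal G\to\mathcal G_T\to\Gamma$.

An open subgroup $H$ of $\mathcal G$ determines fields $L_m$ of bounded degree, and a finite $\fq_p[H]$-module $A$ determines locally constant sheaves on the $U_{Y_m,L_m}$. Let $\HH^i_Y(H,A)$ be the ultraproduct of their cohomology groups. Extend this definition by direct limits to closed subgroups and discrete modules. Define $\HH^i_T$ for subgroups of $\mathcal G_T$, and the local terms of (\ref{AV}) and (\ref{exc}), in the same way. Exact sequences, cup products and Shapiro's lemma carry over. We have $\HH^i=0$ for $i\ge3$. Also $\HH^i(H,A)=H^i(H,A)$ for $i\le1$, since cocycles with values in $A$ factor through quotients of bounded order. For either theory,
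\begin{equation}\label{dev}
\text{if $\HH^2(H,D)=0$ for some $H$ and some module $D\neq0$, then $\HH^2(1,\fq_p)=0$.}
\end{equation}
Indeed, let $\mathcal C$ be the module of continuous functions $H\to\fq_p$. Then $D\otimes\mathcal C$ is a union of iterated extensions of copies of $D$. It is also a direct sum of copies of $\mathcal C$, and $\HH^2(H,\mathcal C)=\HH^2(1,\fq_p)$.

\smallskip
c) \emph{A surjective cup product.} Let $H=\ker(\mathcal G_T\to\Gamma)$. Dividing the second and third terms of (\ref{AV}) by the span of the $\chi_w$, $w\mid C$, gives exact sequences
$$H^1(U_{T,L})\to\bigoplus_{w\mid T\setminus C}H^1(L_w)\oplus\bigoplus_{w\mid C}H^1(L_w)/\langle\chi_w\rangle\to E^\chi(L)^\vee\to H^2(U_{T,L})\to\bigoplus_{w\mid T}H^2(L_w)\to0 .$$
By a), the third term vanishes in the limit corresponding to $H$. So in that limit the first map is surjective, and $\HH^2_T(H,\fq_p)$ is isomorphic to the local term.

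Consider one of the finitely many indices of a prime in $T\setminus C$. Its local degree in $L_{m,k}$, taken along the ultrafilter, is a nondecreasing function of $k$. If this function is unbounded, the prime contributes nothing to the local $H^2$ in the limit. Otherwise the function is eventually constant, and we call the prime \emph{stationary}.

Choose $k$ beyond which all the stationary degrees are constant. By surjectivity there is a class $\psi\in\HH^1_T(H,\fq_p)$ with prescribed local components at level $k$. We take them nonzero at every place above a stationary prime, and zero modulo $\chi_w$ at every $w\mid C$. Put $\fq=\fq_{p^2}$, choose $\alpha\in\fq\setminus\fq_p$, and set
$$\eta=\psi+\alpha\chi\in\HH^1_T(H,\fq).$$
Above a stationary prime, $\eta_w=\psi_w\ne0$. Above $C$, $\eta_w$ is a nonzero multiple of $\chi_w$. By local duality, cup product with $\eta_w$ maps onto $H^2(L_w,\fq)$ at all these places. For $w\mid C$ it kills $\chi_w$, as $p$ is odd. It follows that
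$$\eta\,\cup:\ \HH^1_T(H,\fq)\longrightarrow\HH^2_T(H,\fq)\quad\text{is surjective,\quad and}\quad\eta\cup\eta=0 .$$

d) \emph{Vanishing for $T$.} We construct $\fq[H]$-modules $D_1\subset D_2\subset\cdots$ with surjections $\pi_j:D_j\to\fq$ such that $\pi_j$ is injective on $\HH^2_T(H,\cdot)$ and $\eta$ lifts to $\HH^1_T(H,D_j)$. Start with $D_1=\fq$. A lift of $\eta$ to $\HH^1_T(H,D_j)=H^1(H,D_j)$ defines an extension
$$0\to D_j\to D_{j+1}\xrightarrow{\ \pi_{j+1}\ }\fq\to0 .$$
Its connecting map $\partial:\HH^1_T(H,\fq)\to\HH^2_T(H,D_j)$ satisfies $\pi_j\partial=\pm\eta\,\cup$. Since $\pi_j$ is injective on $\HH^2_T$, step c) shows that $\partial$ is surjective and that $\partial\eta=0$. So $\pi_{j+1}$ is injective on $\HH^2_T$, the class $\eta$ lifts to $D_{j+1}$, and the map $\HH^2_T(H,D_j)\to\HH^2_T(H,D_{j+1})$ is zero.

Thus $\HH^2_T(H,\bigcup_jD_j)=0$, and (\ref{dev}) gives $\HH^2_T(1,\fq_p)=0$. The functors $\HH^i_T(\mathcal G_T,\cdot)$ are then effaceable for all $i>0$, so they are the cohomology of $\mathcal G_T$. Hence $\mathcal G_T$ has cohomological dimension at most $2$, and in particular it is torsion-free.

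\smallskip
e) \emph{Conclusion.} For each index of a prime $q\in Y\setminus T$, the Frobenius elements define an element of $\mathcal G_T$ with image $g_q\ne1$ in $\Gamma$. By d), this element has infinite order. So for $H'=\ker(\mathcal G\to\mathcal G_T)$, both outer terms of (\ref{exc}) vanish in the limit. Therefore $\HH^2_Y(H',\fq_p)=0$, and $\HH^2_Y(1,\fq_p)=0$ by (\ref{dev}).

On the other hand, (\ref{bad}) provides for each $m$ a class over $K_{Y_m,n}$ which survives in $K_{Y_m,m}$. Together these classes define an element of $\HH^2_Y(\Phi^n\mathcal G,\fq_p)$ whose restriction to every $\Phi^N\mathcal G$, $N\geq n$, is nonzero. This contradiction proves Theorem \ref{B}. \qed

\subsection{Proof of Corollary \ref{C2}}
Every $L$ of degree at most $D$ lies in $K_{Y,n}$, for some $n$ depending only on $D$. Let $\widetilde U$ be the universal pro-$p$ cover of $U_{Y,K}$. By Theorem \ref{B}, for almost all $S$ the map $H^2(U_{Y,L})\to H^2(\widetilde U)$ is zero for all these $L$. Since $H^1(\widetilde U)=0$, the Hochschild--Serre spectral sequence identifies the kernel of this map with $H^2(H)$. With (\ref{AV}), this gives $(i)$. In particular $r(H)=\sum_{w\mid Y}\delta_w+d_pV_Y(L)$. Now $(ii)$ follows from (\ref{rank}) applied to $L$, whose signature is $[L:K]\cdot(r_1,r_2)$. \qed

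\section{Examples}\label{ex}

The first example applies Theorem \ref{A}. The other two show that its restrictions are needed.

\begin{Example}
Let $K$ be the cubic subfield of $\Q(\zeta_7)$, with $p=2$ and $X=\emptyset$. Here $\Sha_\emptyset=0$ and $b=\nu=3$ \cite[Example 1]{HMR1}. For every $s\ge19$ we have $\Sha_S\simeq\CyB_S$ for almost all sets $S$ of $s$ odd primes. The sets for which $\Sha_S$ has the largest possible dimension, namely $3$, have density exactly $2^{-3s}$.
\end{Example}

\begin{Example}
Suppose that $p$ does not divide the class number of $K$. Then $d_p\CyB_\emptyset=\nu-1+\delta$. Let $s<\nu-1+\delta$. For a positive density of sets $S$, the $s$ Frobenius elements in $\Hom(V_\emptyset(K),\mu_p)$ are linearly independent. For these sets $\CyB_S\ne0$, while $G_S(p)$ is trivial by (\ref{rank}). So the conclusion of Theorem \ref{A} fails. For such fields and $X=\emptyset$, our bound $2\nu+13$ is thus within a factor $2$ of the best possible one, up to an additive constant.
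\end{Example}

\begin{Example}
Let $K$ be real quadratic, and let $p$ be an odd prime not dividing its class number. Let $S$ consist of $s\ge4$ rational primes $q\equiv1\pmod p$ that are inert in $K$. One may take $K=\Q(\sqrt5)$, $p=3$ and $S=\{7,13,37,43\}$.

The order of the fundamental unit modulo $q$ divides $2(q+1)$, which is prime to $p$. So $d_p\CyB_S=1$, and $d(G_S(p))=s$ by (\ref{rank}). The group attached to $S$ over $\Q$ also has $s$ generators. Hence $\Gal(K/\Q)$ acts trivially on the Frattini quotient of $G_S(p)$. Its order is prime to $p$, so it acts trivially on $G_S(p)$, and $K_S(p)=K\cdot\Q_S(p)$.

Over $\Q$ the Shafarevich group vanishes, and restriction from $H^2(\Q_q)$ to $H^2(K_q)$ is injective. Therefore $\Sha_{S,p}=0\neq\CyB_S$ over $K$. The group $G_S(p)$ has $s\geq4$ generators and at most $s$ relations, so it is infinite by the theorem of Golod and Shafarevich. Thus exceptional sets of every large size exist in Theorems \ref{A} and \ref{B}, even among sets with an infinite tower.
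\end{Example}

\begin{thebibliography}{99}
\bibitem{BE} N. Boston, J. S. Ellenberg, \emph{Random pro-$p$ groups, braid groups, and random tame Galois groups}, Groups Geom. Dyn. 5 (2011).
\bibitem{FHL} J. Feuerpfeil, O. Hamza, D. Lim, \emph{Tame Galois groups, linking numbers and mildness}, arXiv:2606.01083.
\bibitem{HMR1} F. Hajir, C. Maire, R. Ramakrishna, \emph{On the Shafarevich group of restricted ramification extensions of number fields in the tame case}, arXiv:1909.03689.
\bibitem{HMR2} F. Hajir, C. Maire, R. Ramakrishna, \emph{Deficiency of $p$-class tower groups and Minkowski units}, arXiv:2103.09508.
\bibitem{IR} A. Iorga, R. Ramakrishna, \emph{Increasing the size of tame Shafarevich groups}, arXiv:2512.03327.
\bibitem{Koch} H. Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.
\bibitem{Labute} J. Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$}, J. reine angew. Math. 596 (2006).
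\bibitem{LS} R. J. Lemke Oliver, A. Smith, \emph{Faithful Artin induction and the Chebotarev density theorem}, arXiv:2405.08383.
\bibitem{Milne} J. S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., 2006.
\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.
\bibitem{Sch1} A. Schmidt, \emph{Rings of integers of type $K(\pi,1)$}, Doc. Math. 12 (2007).
\bibitem{Sch2} A. Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}, J. reine angew. Math. 640 (2010).
\end{thebibliography}

\end{document}
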